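\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\val}{{\rm val}}
\newcommand{\rest}{{\restriction}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\qa}{{\mathsf a}}
\newcommand{\qb}{{\mathsf b}}
\newcommand{\Pf}{\par\noindent Proof:\ }
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\begin{document}
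\title{EF-equivalent Non Isomorphic Models in Every Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC, for every infinite $\lambda$, that an EF game approximated by a tree of size at most $\lambda$ characterizes the models of size $\lambda$ up to isomorphism only when it allows a player to list both models. This completes results of Havlin and Shelah. In particular, there are non-isomorphic $L_{\infty,\lambda}$-equivalent models of size $\lambda$ whenever $\cf(\lambda)>\aleph_0$. We also deal with larger trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
How similar can two models of size $\lambda$ be without being isomorphic? For $L_{\infty,\lambda}$-equivalence the answer depends on the cofinality. If $\cf(\lambda)=\aleph_0$, equivalent models of size $\lambda$ are isomorphic (Scott \cite{Scott}, Chang \cite{Chang}). For regular uncountable $\lambda$ there is a counterexample, due to Morley. For singular $\lambda$ of uncountable cofinality, Shelah found counterexamples first when $\lambda=\lambda^{\aleph_0}$ \cite{Sh84}, and later, by pcf theory, in almost all cases \cite[Chapter II]{ShCA}.

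Finer comparisons come from Ehrenfeucht--Fra\"\i ss\'e (EF) games. The anti-isomorphism player AIS points at elements of the models, and the isomorphism player ISO has to extend a partial isomorphism so that it covers them. The game is approximated by a tree $\cT$ if AIS must also climb one level of $\cT$ at each move. We write $EF_{\cT,\lambda}$ for the version in which he chooses fewer than $\lambda$ elements at a time, $EF_{\cT,1}$ for single elements, and $EF^*_\cT$ for the version in which he chooses at most $|\alpha|+\aleph_0$ elements at stage $\alpha$. See \cite{HV} and \cite{Va} for background.

Let $\cT$ be a tree of size $\lambda$ with no branch of length $\lambda$. Hyttinen and Tuuri \cite{HT} constructed non-isomorphic models of size $\lambda$ that are equivalent for $\cT$, when $\lambda=\lambda^{<\lambda}$. Continuing \cite{Sh836}, Havlin and Shelah \cite{HS} obtained such models when $\lambda=\lambda^{\aleph_0}$ and when $\cf(\lambda)>\beth_\omega$. Their models are $EF_{\cT,\lambda}$ equivalent for regular $\lambda$, and $EF_{\cT,1}$ or $EF^*_\cT$ equivalent for singular $\lambda$. Shelah \cite{Sh907} then dispensed with cardinal arithmetic for regular $\lambda$, building models that are equivalent for the games of all lengths below $\lambda$. We claim no novelty for the regular case. The cardinals not covered by these results are the singular $\lambda<\lambda^{\aleph_0}$ of cofinality below $\beth_\omega$, among them every $\lambda$ of countable cofinality.

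Here we treat all infinite $\lambda$ in ZFC, and we also find exactly how many elements AIS may be allowed to choose. The bound may vary arbitrarily from node to node. Theorem \ref{main} says that there are $2^\lambda$ pairwise equivalent non-isomorphic models, unless the bounds let AIS list $\lambda$ elements along a branch. Thus $EF^*_\cT$ equivalent examples exist iff $\cT$ has no branch of length $\lambda$, and $EF_{\cT,\lambda}$ equivalent examples exist iff $\cT$ has no branch of length $\cf(\lambda)$. It follows that Chang's theorem is sharp: it fails in \emph{every} $\lambda$ of uncountable cofinality. We know of no earlier proof of this without additional hypotheses. No pcf theory is used.

Several ingredients are borrowed. Models made of groups of exponent $2$ with the zero forgotten, the stabilization argument of \ref{limit}, and the idea that ISO gains time by covering a regular cardinal with intervals come from \cite{Sh836} and \cite{HS}. Inverse systems over trees are used for related purposes in \cite{ShV}, and twisting by parity is familiar from \cite{CFI}. The main new ingredient is a general operation which lets ISO postpone his answers, and which can be applied to its own output.

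In section \ref{sec-games} we state the main theorem and reduce it to a combinatorial problem. In section \ref{sec-delay} we define the postponing operation. In section \ref{sec-reg} we apply it once and get the theorem for regular $\lambda$. In section \ref{sec-sing} we apply it a second time and get the theorem for singular $\lambda$.

In section \ref{sec-large} we turn to trees of arbitrary size. If $\mu^{\aleph_0}\le\lambda$ for all $\mu<\lambda$, we characterize the trees for which examples exist. We also show that the theorems of \cite{HS} on trees defined by a countable local condition become false if the hypothesis $\lambda=\lambda^{\aleph_0}$ is dropped. Whether our characterization for large trees needs its hypothesis is left open.

\section{Games with trees for arbitrary $\lambda$}\label{sec-games}
\noindent
For singular $\lambda$ the length of a play and the size of the moves cannot be considered separately, since a few large moves can do the work of many small ones. So we let the tree control both.

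Vocabularies are finitary, and ``countable'' includes ``finite''. The level of a node $t$ is denoted by $\lev(t)$. A $\kappa$-chain in a tree is a strictly increasing sequence of length $\kappa$.

\begin{definition}\label{game}
A \emph{clock} is a pair $(\cT,\nu)$, where $\cT$ is a tree and $\nu$ assigns a cardinal $\nu(t)\ge2$ to every node. Given models $M_1,M_2$ with the same vocabulary, stage $\alpha$ of the game $\Game_{\cT,\nu}(M_1,M_2)$ goes as follows:
\begin{enumerate}
\item AIS chooses a node $z_\alpha$ of level $\alpha$ above all his earlier nodes, and sets $A_1\subseteq M_1$, $A_2\subseteq M_2$ with $|A_1|+|A_2|<\nu(z_\alpha)$.
\item ISO chooses a partial isomorphism $f_\alpha$ from $M_1$ to $M_2$ which extends all his earlier ones, with $A_1\subseteq\Dom(f_\alpha)$ and $A_2\subseteq\Rang(f_\alpha)$.
\end{enumerate}
A player who has no legal move loses. The models are \emph{$(\cT,\nu)$-equivalent} if ISO has a winning strategy. For $\nu$ constantly $1+\mu$ we call this $EF_{\cT,\mu}$ equivalence. For $\nu(t)=(|\lev(t)|+\aleph_0)^+$ we call it $EF^*_\cT$ equivalence.
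\end{definition}

\noindent
In \cite{HS} elements are chosen only at successor stages, so our equivalences imply the ones with the same names there.

\begin{definition}
A clock $(\cT,\nu)$ \emph{exhausts} $\lambda$ if there are a chain $b\subseteq\cT$ and cardinals $\rho_t<\nu(t)$, for $t\in b$, such that $\sum_{t\in b}\rho_t\ge\lambda$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $\lambda$ is an infinite cardinal and $(\cT,\nu)$ is a clock with $|\cT|\le\lambda$. Then the following are equivalent:
\begin{enumerate}
\item $(\cT,\nu)$ does not exhaust $\lambda$.
\item There are two non-isomorphic $(\cT,\nu)$-equivalent models of size $\lambda$.
\item There are $2^\lambda$ models of size $\lambda$, in a vocabulary of two binary relations, which are pairwise non-isomorphic and pairwise $(\cT,\nu)$-equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\lambda$ be uncountable and let $\cT$ be a tree of size at most $\lambda$.
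\begin{enumerate}
\item There are non-isomorphic $EF_{\cT,\lambda}$ equivalent models of size $\lambda$ iff $\cT$ has no $\cf(\lambda)$-chain.
\item There are non-isomorphic $EF^*_\cT$ equivalent models of size $\lambda$ iff $\cT$ has no $\lambda$-chain. The same holds for $EF_{\cT,\mu}$ when $1\le\mu<\lambda$.
\item If $\cf(\lambda)>\aleph_0$, there are $2^\lambda$ pairwise non-isomorphic, pairwise $L_{\infty,\lambda}$-equivalent models of size $\lambda$.
\end{enumerate}
\end{corollary}
\Pf For (1), $\lambda$ is a sum of $\cf(\lambda)$ smaller cardinals, but not of fewer. For (2), a $\lambda$-chain exhausts $\lambda$. If there is none, the downward closure of any chain has order type $\beta<\lambda$, and the sum along it is at most $|\beta|\cdot(|\beta|+\aleph_0+\mu)<\lambda$. For (3), take $\cT=\omega$ and $\nu$ constantly $\lambda$. The positions reached by a winning strategy of ISO form a back-and-forth system for sets of size less than $\lambda$, and this gives $L_{\infty,\lambda}$-equivalence.
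\done{cor}

\noindent
Proof of theorem \ref{main}:
Clearly (3) implies (2). Suppose that $b$ and $\langle\rho_t:t\in b\rangle$ witness the failure of (1). Then AIS can climb the downward closure of $b$ and list two given models of size $\lambda$, using at most $\rho_t$ elements at each $t\in b$. If ISO survives, the union of his maps is an isomorphism. So (2) implies (1).

The proof that (1) implies (3) ends in section \ref{sec-sing}. We begin by setting up the construction of the models.

For a set $X$ let $\GG(X)$ be the group of finite subsets of $X$, with symmetric difference as addition. For $\pi:X\to Y$ and $a\in\GG(X)$ put
\[
\pi_*(a)=\{y\in Y:\ |a\cap\pi^{-1}\{y\}|\text{ is odd}\}.
\]
The map $\pi_*$ is additive and preserves the parity of the size. Also $\pi_*(a)\subseteq\pi[a]$, and $(\pi\circ\pi')_*=\pi_*\circ\pi'_*$. We call $\pi_*(a)$ the \emph{push-forward} of $a$.

\begin{definition}\label{system}
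\begin{enumerate}
\item A \emph{system} is a pair $\fs=(Q,P)$, where $P$ is a set of partial functions on $Q$. The empty function is always counted as a member of $P$. The members of $Q$ are \emph{questions}, and the values of the members of $P$ are \emph{answers}. The \emph{size} of $\fs$ is the number of questions plus the number of answers.
\item For finite $u\subseteq Q$ let $P_u=\{p\rest u:\ p\in P,\ u\subseteq\Dom(p)\}$. For $u\subseteq v$ let $\pi_{u,v}:P_v\to P_u$ be the restriction map.
\item A \emph{parity solution} of $\fs$ is a family $\langle c_u:u\in[Q]^{<\aleph_0}\rangle$ such that $c_u\in\GG(P_u)$ has odd size, and $(\pi_{u,v})_*(c_v)=c_u$ whenever $u\subseteq v$.
\item Given a clock $(\cT,\nu)$, the \emph{question game} of $\fs$ is played as follows. At stage $\alpha$, AIS chooses $z_\alpha$ as in \ref{game} and a set $A_\alpha\subseteq Q$ with $|A_\alpha|<\nu(z_\alpha)$. ISO must choose $p_\alpha\in P$ extending his earlier choices, with $A_\alpha\subseteq\Dom(p_\alpha)$.
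\item $\fs$ is \emph{good} for $(\cT,\nu)$ if it has no parity solution and ISO has a winning strategy in its question game.
\end{enumerate}
\end{definition}

\begin{remark}\label{unions}
Adding to $P$ the unions of increasing sequences of its members does not change any $P_u$. So a good system remains good, and keeps its size, if we close $P$ under such unions.
\end{remark}

\begin{lemma}\label{models}
Suppose that all values of $\nu$ are infinite, and that some system $(Q,P)$ of size at most $\lambda$ is good for $(\cT,\nu)$. Then \ref{main}(3) holds. Here $\cT$ may have any size.
\end{lemma}
\Pf Fix a well-ordering of $\lambda\times[Q]^{<\aleph_0}$ and a new symbol $*$. For $X\subseteq\lambda$ we define a model $M_X$. Its elements are the triples $(i,u,a)$, where $i<\lambda$, $u\in[Q]^{<\aleph_0}$, and one of the following holds:
\begin{itemize}
\item $a=*$;
\item $a\in\GG(P_u)$, and $|a|$ is odd iff $i\in X$.
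\end{itemize}
There are exactly $\lambda$ elements. The relations are:
\begin{enumerate}
\item $(i,u,a)\preceq(j,v,b)$ iff $(i,u)\le(j,v)$ in the well-ordering.
\item $(i,u,a)\,R\,(j,v,b)$ iff $i=j$, $u\subseteq v$, $a\ne*$, $b\ne *$ and $a=(\pi_{u,v})_*(b)$.
\end{enumerate}

Let $X\ne Y$, say $i\in Y\setminus X$, and suppose that $f:M_X\to M_Y$ is an isomorphism. A well-ordering is rigid, so $f$ preserves the first two coordinates of every element. The element $(i,u,\emptyset)$ of $M_X$ is $R$-related to itself. Hence its image is $(i,u,c_u)$ with $c_u\in\GG(P_u)$ of odd size. For $u\subseteq v$ we have $(i,u,\emptyset)\,R\,(i,v,\emptyset)$, and so $c_u=(\pi_{u,v})_*(c_v)$. This is a parity solution, a contradiction.

Now let $X,Y$ be arbitrary. For $p\in P$ define $f_p$ on the elements $(i,u,a)$ of $M_X$ with $u\subseteq\Dom(p)$ by
\[
f_p(i,u,a)=\begin{cases}(i,u,a+\{p\rest u\})&\text{if $i\in X\triangle Y$ and $a\neq*$,}\\ (i,u,a)&\text{otherwise.}\end{cases}
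\]
This is a bijection onto the set of elements $(i,u,a)$ of $M_Y$ with $u\subseteq\Dom(p)$. It preserves $\preceq$ and $R$ in both directions, since $(\pi_{u,v})_*$ is additive and sends $\{p\rest v\}$ to $\{p\rest u\}$. Also, $p\subseteq p'$ implies $f_p\subseteq f_{p'}$.

When AIS chooses fewer than $\nu(z_\alpha)$ elements, the union of their second coordinates is a set of fewer than $\nu(z_\alpha)$ questions. ISO answers these by his strategy in the question game, gets $p_\alpha$, and plays $f_{p_\alpha}$.
\done{models}

\noindent
Two observations will be used to show that a system has no parity solution.

\begin{fact}\label{push}
Let $\langle c_u\rangle$ be a parity solution of $(Q,P)$. Suppose that $\varphi:P_u\to Y$ and $\psi:P_v\to Y$ satisfy $\varphi(p\rest u)=\psi(p\rest v)$ for all $p\in P_{u\cup v}$. Then $\varphi_*(c_u)=\psi_*(c_v)$.
\end{fact}
\Pf Both sides are the push-forward of $c_{u\cup v}$ under the same map.
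\done{push}

\begin{lemma}\label{limit}
Suppose:
\begin{enumerate}
\item $D$ is a non-empty partial order in which every countable set has an upper bound.
\item $\langle X_d,\pi_{d,e}:d\le e\in D\rangle$ is an inverse system of sets, with limit $X$ and projections $\pi_d:X\to X_d$.
\item $c_d\in\GG(X_d)$, and $(\pi_{d,e})_*(c_e)=c_d$ for $d\le e$.
\end{enumerate}
Then there is a unique $C\in\GG(X)$ such that $(\pi_d)_*(C)=c_d$ for all $d$. For all large enough $d$, $\pi_d$ maps $C$ bijectively onto $c_d$.
\end{lemma}
\Pf We have $c_d\subseteq\pi_{d,e}[c_e]$, so $|c_d|$ is weakly increasing in $d$. By (1) it attains a maximum, say at $d_*$. For $d_*\le d\le e$ the map $\pi_{d,e}$ is then a bijection from $c_e$ onto $c_d$. So each member of $c_{d_*}$ lies on a unique thread whose $e$-th term is in $c_e$ for all $e\ge d_*$. The set $C$ of these threads is as required.

For uniqueness, note that $\pi_d$ is one-to-one on any given finite subset of $X$ for large $d$. Hence the sum of two different candidates would have a non-empty push-forward.
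\done{limit}

\section{Postponing the answers}\label{sec-delay}
\noindent
We transform a system into one in which ISO can wait before answering a question $q$. While he waits, he covers a regular cardinal $\theta_q$ by bounded intervals, one at each stage, and labels them by ordinals below some $\sigma_q<\theta_q$. When he is ready, he takes the rest of $\theta_q$ as a last interval and attaches the answer to it.

AIS can ask about the interval with a given label, but only in the form ``what is it, if it begins at or below $\gamma$?''. So ISO can reply ``not yet'' at no real cost. On the other hand, $\theta_q$ cannot be covered without the last interval, and we shall see that this remains true for parity solutions.

Throughout the section, fix a system $\fs=(Q,P)$, and for every $q\in Q$ a regular uncountable cardinal $\theta_q$ and an ordinal $\sigma_q<\theta_q$.

\begin{definition}\label{record}
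A \emph{record} $r$ consists of $p^r\in P$ and of intervals $I^r_{q,\xi}$ of $\theta_q$, possibly empty, for $q\in Q$ and $\xi\le\sigma_q$, such that:
\begin{enumerate}
\item For each $q$ the intervals $I^r_{q,\xi}$ are pairwise disjoint, and their union $B^r_q$ is an initial segment of $\theta_q$.
\item If $\xi<\sigma_q$ then $I^r_{q,\xi}$ is bounded in $\theta_q$.
\item $I^r_{q,\sigma_q}\ne\emptyset$ iff $q\in\Dom(p^r)$.
\end{enumerate}
We put
\[
\val^r(q,\xi)=\begin{cases}\infty&\text{if }I^r_{q,\xi}=\emptyset,\\
(I^r_{q,\xi},0)&\text{if }I^r_{q,\xi}\ne\emptyset\text{ and }\xi<\sigma_q,\\
(I^r_{q,\xi},p^r(q))&\text{if }I^r_{q,\xi}\ne\emptyset\text{ and }\xi=\sigma_q.\end{cases}
\]
Let $V_{q,\xi}$ consist of $\infty$ and of all the values $\val^r(q,\xi)$. For $y\in V_{q,\xi}$ and $\gamma<\theta_q$, let $y^{[\gamma]}=y$ if $y=(I,a)$ with $\min I\le\gamma$, and let $y^{[\gamma]}=\infty$ otherwise.
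\end{definition}

\begin{definition}\label{delayed}
The \emph{postponed system} $\fs'=(Q',P')$ has the questions $\qa_{q,\gamma}$ and $\qb_{q,\xi,\gamma}$, for $q\in Q$, $\xi\le\sigma_q$ and $\gamma<\theta_q$. A record $r$ determines a function $p'_r$, defined on the questions for which $\gamma\in B^r_q$:
\begin{enumerate}
\item $p'_r(\qa_{q,\gamma})$ is the unique $\xi$ with $\gamma\in I^r_{q,\xi}$.
\item $p'_r(\qb_{q,\xi,\gamma})=\val^r(q,\xi)^{[\gamma]}$.
\end{enumerate}
$P'$ is the set of all the functions $p'_r$.
\end{definition}

\noindent
Note that $|Q'|=\sum_{q\in Q}\theta_q$. If $\fs$ has size at most $\lambda$ and all $\theta_q\le\lambda$, then $\fs'$ has size at most $\lambda$.

\begin{lemma}\label{strategy}
Suppose that $\langle p_\alpha:\alpha<\delta\rangle$ is a weakly increasing sequence in $P$, that $A_\alpha\subseteq Q'$ for $\alpha<\delta$, and that for all $\alpha<\delta$ and $q\in Q$
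\begin{equation}\tag{$\circledast$}
q\notin\Dom(p_\alpha)\ \Longrightarrow\ \alpha<\sigma_q\ \text{ and }\ |A_\alpha|<\theta_q.
\end{equation}
Then there is a weakly increasing sequence $\langle p'_\alpha:\alpha<\delta\rangle$ in $P'$ with $A_\alpha\subseteq\Dom(p'_\alpha)$, in which $p'_\alpha$ is determined by $\langle p_\beta,A_\beta:\beta\le\alpha\rangle$.
\end{lemma}
\Pf We define records $r_\alpha$ with $p^{r_\alpha}=p_\alpha$. All intervals are empty at first, and an interval is never changed once it has been chosen. Consider stage $\alpha$ and a question $q$.

If $q\in\Dom(p_\beta)$ for some $\beta<\alpha$, then $\theta_q$ has already been covered, and we do nothing. Otherwise $(\circledast)$ gives $\beta<\sigma_q$ for all $\beta<\alpha$, so $\alpha\le\sigma_q<\theta_q$. The intervals chosen so far for $q$ are bounded and have labels below $\alpha$. As $\theta_q$ is regular, their union is an ordinal $\gamma<\theta_q$. There are two cases:
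\begin{enumerate}
\item If $q\in\Dom(p_\alpha)$, put $I_{q,\sigma_q}=[\gamma,\theta_q)$.
\item If $q\notin\Dom(p_\alpha)$, then $\alpha<\sigma_q$ and $|A_\alpha|<\theta_q$. Put $I_{q,\alpha}=[\gamma,\gamma')$, where $\gamma'<\theta_q$ is the least ordinal above $\gamma$ and above the last index of every question in $A_\alpha$ whose first index is $q$.
\end{enumerate}
Let $p'_\alpha=p'_{r_\alpha}$. Clearly $A_\alpha\subseteq\Dom(p'_\alpha)$. If $\varepsilon\in B^{r_\alpha}_q$, then every interval chosen later for $q$ lies above $\varepsilon$. Since the $p_\alpha$ also increase, the answers to $\qa_{q,\varepsilon}$ and $\qb_{q,\xi,\varepsilon}$ never change.
\done{strategy}

\begin{lemma}\label{delay}
If $\fs$ has no parity solution, then neither has $\fs'$.
\end{lemma}
\Pf Let $\langle c'_v\rangle$ be a parity solution of $\fs'$. We shall construct one for $\fs$.

Order $D=\prod_{q\in Q}\theta_q$ pointwise. Every countable subset of $D$ has an upper bound. Let $w$ be a finite set of pairs $(q,\xi)$ with $\xi\le\sigma_q$, and let $d\in D$. Put
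\[
V_w=\prod_{(q,\xi)\in w}V_{q,\xi},\qquad w[d]=\{\qb_{q,\xi,d(q)}:(q,\xi)\in w\}.
\]
For $y\in V_w$ define $y^{[d]}\in V_w$ by $y^{[d]}(q,\xi)=y(q,\xi)^{[d(q)]}$.

For $d\le e$ we have $(y^{[e]})^{[d]}=y^{[d]}$. So the sets $X_{w,d}=\{y^{[d]}:y\in V_w\}$ form an inverse system. In a thread of this system, each coordinate is either always $\infty$ or eventually equal to a fixed pair $(I,a)$. Hence the limit is $V_w$, with the projections $y\mapsto y^{[d]}$.

Identifying functions on $w[d]$ with functions on $w$, we regard $c'_{w[d]}$ as a subset of $X_{w,d}$. By \ref{push} these sets cohere. So by \ref{limit} there is a unique finite $C_w\subseteq V_w$ whose push-forward under $y\mapsto y^{[d]}$ is $c'_{w[d]}$ for every $d$. It has odd size. By uniqueness, if $w\subseteq w'$ then $C_w$ is the push-forward of $C_{w'}$ under restriction.

For finite $u\subseteq Q$ let $\bar u=\{(q,\sigma_q):q\in u\}$.

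\begin{claim}\label{noinfty}
If $y\in C_{\bar u}$ and $q\in u$, then $y(q,\sigma_q)\neq\infty$.
\end{claim}
\Pf Suppose that $y(q,\sigma_q)=\infty$. For $\xi<\sigma_q$ let $w_\xi=\bar u\cup\{(q,\xi)\}$. Consider the intervals that occur in $x(q,\xi)$ for some $\xi<\sigma_q$ and some $x\in C_{w_\xi}$. There are fewer than $\theta_q$ of them, and each is bounded in $\theta_q$. So we can choose $d\in D$ large enough that:
\begin{enumerate}
\item $\gamma=d(q)$ lies above all these intervals;
\item $y^{[d]}\in c'_{\bar u[d]}$ (by the last assertion of \ref{limit}).
\end{enumerate}
Let $v=\bar u[d]\cup\{\qa_{q,\gamma}\}$. By (2), some $x_0\in c'_v$ extends $y^{[d]}$. Put $\xi=x_0(\qa_{q,\gamma})$. Since $x_0$ answers $\infty$ to $\qb_{q,\sigma_q,\gamma}$, a record that gives $x_0$ has $\gamma\notin I_{q,\sigma_q}$. Thus $\xi<\sigma_q$.

Let $\varphi:P'_v\to\{0,1\}$ take the value $1$ only at $x_0$. Let $\psi:P'_{w_\xi[d]}\to\{0,1\}$ take the value $1$ at the functions which extend $y^{[d]}$ and which answer $\qb_{q,\xi,\gamma}$ by a pair whose interval contains $\gamma$. For a record $r$ that answers all these questions, each of the two maps takes the value $1$ iff $p'_r$ extends $y^{[d]}$ and $\gamma\in I^r_{q,\xi}$. So by \ref{push},
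\[
1\in\varphi_*(c'_v)=\psi_*(c'_{w_\xi[d]}).
\]
Hence $\psi$ takes the value $1$ at some member of $c'_{w_\xi[d]}$. This member is $x^{[d]}$ for some $x\in C_{w_\xi}$. Then $x(q,\xi)$ is a pair whose interval contains $\gamma$, contradicting (1).
\done{noinfty}

For $y\in C_{\bar u}$ we can now write $y(q,\sigma_q)=(I_q,a_q)$ and put $\hat y=\langle a_q:q\in u\rangle$. For large $d$ we have $y=y^{[d]}\in c'_{\bar u[d]}$, so $y$ comes from a record $r$. Then $\hat y=p^r\rest u\in P_u$. Let $c_u$ be the push-forward of $C_{\bar u}$ under $y\mapsto\hat y$. It has odd size. The maps $y\mapsto\hat y$ commute with restriction, so $\langle c_u\rangle$ is a parity solution of $\fs$.
\done{delay}

\section{$\lambda$ regular}\label{sec-reg}
\noindent
We prove more than is needed for regular $\lambda$. The next section will use the fact that the number of questions does not depend on the size of the tree.

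\begin{claim}\label{regular}
Suppose:
\begin{enumerate}
\item $\aleph_0\le\kappa=\cf(\kappa)\le\lambda$.
\item $\cU$ is a tree of size at most $\lambda$ with no $\kappa$-chain.
\end{enumerate}
Then there is a system of size at most $\lambda$, with exactly $\kappa$ questions, which is good for $\cU$ with the constant bound $\kappa$.
\end{claim}
\Pf \emph{Case 1: $\kappa>\aleph_0$.}
Let $\fs=(\kappa,P)$, where $P$ consists of the increasing sequences $\langle z_\xi:\xi\le\alpha\rangle$ in $\cU$ with $\lev(z_\xi)=\xi$.

Suppose that $\langle c_u\rangle$ is a parity solution of $\fs$. Then $c_{\{\xi\}}$ can be regarded as a set of odd size in level $\xi$ of $\cU$. By \ref{push} these sets cohere under the maps sending a node to its predecessors. By \ref{limit}, with $D=\kappa$, the inverse limit of the levels is non-empty. This gives a $\kappa$-chain, a contradiction.

Form $\fs'$ with $\theta_\xi=\kappa$ and $\sigma_\xi=\xi$. It has $\kappa$ questions, and by \ref{delay} it has no parity solution. At stage $\alpha$ of its question game let $p_\alpha=\langle z_\xi:\xi\le\alpha\rangle$. If $\xi\notin\Dom(p_\alpha)$ then $\alpha<\xi=\sigma_\xi$, and $|A_\alpha|<\kappa$ in any case. So $(\circledast)$ holds, and \ref{strategy} gives ISO a winning strategy.

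\emph{Case 2: $\kappa=\aleph_0$.}
Let $Q=\omega$. Consider the finite sequences $e=\langle(z_0,n_0),\dots,(z_k,n_k)\rangle$ with $z_0<\dots<z_k$ in $\cU$ and $n_0<\dots<n_k<\omega$. For $n<n_k$ let $p_e(n)$ be the shortest non-empty initial segment of $e$ whose last number exceeds $n$. Let $P$ consist of the functions $p_e$. ISO wins the question game by appending, at stage $k$, the node of AIS and a large enough number $n_k$.

Suppose that $\langle c_u\rangle$ is a parity solution. For $m=\{0,\dots,m-1\}$, every member of $c_m$ extends to a member of $c_{m+1}$. So there is a function $p$ on $\omega$ with $p\rest m\in P_m$ for all $m$. Each $p(n)$ is an initial segment of $p(n+1)$, and its last number exceeds $n$. Hence the lengths of the $p(n)$ are unbounded, and their union gives an $\omega$-chain in $\cU$, a contradiction.
\done{regular}

\noindent
Now let $\lambda$ be regular and assume \ref{main}(1). Then $\nu(t)\le\lambda$ for all $t$. Since $\nu(t)\ge2$ for all $t$, the tree $\cT$ has no $\lambda$-chain. Apply \ref{regular} with $\kappa=\lambda$ and $\cU=\cT$, and then \ref{models}. We get $2^\lambda$ pairwise non-isomorphic models which are $EF_{\cT,\lambda}$ equivalent, and so $(\cT,\nu)$-equivalent.

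\section{$\lambda$ singular}\label{sec-sing}
\noindent
Let $\kappa=\cf(\lambda)<\lambda$, where $\kappa=\aleph_0$ is allowed. Let $\langle\mu_i:i<\kappa\rangle$ be a strictly increasing sequence of infinite cardinals with limit $\lambda$. ISO will run the game of \ref{regular} in the background, and will postpone its $i$-th question until the play grows larger than $\mu_i$.

Assume \ref{main}(1). As before, $\nu(t)\le\lambda$ for all $t$, and every chain $b$ of $\cT$ has size less than $\lambda$. Replacing $\nu(t)$ by $\max(\nu(t),\aleph_0)$ adds at most $|b|\cdot\aleph_0<\lambda$ to a sum along $b$. So we may assume that all values of $\nu$ are infinite. For a chain $b$ put
\[
m(b)=|b|+\sup\{\nu(t):t\in b,\ \nu(t)<\lambda\}.
\]

\begin{claim}\label{chains}
If $b$ is a chain, then $m(b)<\lambda$, and fewer than $\kappa$ nodes $t\in b$ have $\nu(t)=\lambda$.
\end{claim}
\Pf We know that $|b|<\lambda$. If either assertion fails, we can choose distinct $t_i\in b$ with $\nu(t_i)>\mu_i$, by induction on $i<\kappa$. (For the first assertion, use that fewer than $\kappa$ cardinals below $\lambda$ are bounded below $\lambda$.) Taking $\rho_{t_i}=\mu_i$ shows that the clock exhausts $\lambda$.
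\done{chains}

\begin{definition}
For $t\in\cT$ let $j(t)$ be the least $j<\kappa$ with $m(\{s:s\le t\})\le\mu_j$. Note that $s\le t$ implies $j(s)\le j(t)$. We call $t$ \emph{critical} if at least one of the following holds:
\begin{enumerate}
\item $\nu(t)=\lambda$;
\item $j(s)<j(t)$ for every $s<t$.
\end{enumerate}
Let $\cU$ be the tree of critical nodes, with the order induced from $\cT$.
\end{definition}

\begin{claim}\label{critical}
$\cU$ has no $\kappa$-chain.
\end{claim}
\Pf Let $b$ be a downward closed chain of $\cT$. By \ref{chains} there is $j_*<\kappa$ with $m(b)\le\mu_{j_*}$, so $j(t)\le j_*$ for all $t\in b$. The function $j$ is one-to-one on the nodes of $b$ that satisfy (2), so there are fewer than $\kappa$ of these. By \ref{chains}, fewer than $\kappa$ nodes of $b$ satisfy (1).
\done{critical}

By \ref{regular} there is a system $\fs=(\kappa,P)$ of size at most $\lambda$ which is good for $\cU$ with the constant bound $\kappa$. By \ref{unions} we may assume that $P$ is closed under increasing unions. Form $\fs'$ with
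\[
\sigma_i=\mu_i^+,\qquad\theta_i=\mu_i^{++}\qquad(i<\kappa).
\]
It has size at most $\lambda$, and by \ref{delay} it has no parity solution.

\begin{claim}\label{singwin}
ISO has a winning strategy in the question game of $\fs'$ with the clock $(\cT,\nu)$.
\end{claim}
\Pf Suppose that AIS plays $z_\alpha$ and $A_\alpha$ at stage $\alpha$. ISO first chooses $p_\alpha\in P$ as follows:
\begin{enumerate}
\item If $z_\alpha$ is not critical, then $p_\alpha=\bigcup_{\beta<\alpha}p_\beta$.
\item If $z_\alpha$ is critical, he makes AIS play, in an auxiliary question game of $\fs$, the node $z_\alpha$ and the set
\[
E_\alpha=\{i<\kappa:\ i<j(z_\alpha)\ \text{ or }\ \mu_i<|A_\alpha|\}.
\]
He lets $p_\alpha$ be the reply of his winning strategy in that game.
\end{enumerate}
The auxiliary move is legal. Indeed, the predecessors of $z_\alpha$ in $\cU$ are exactly the critical nodes played before it, and $|E_\alpha|<\kappa$ because $|A_\alpha|<\lambda$. The sequence of the $p_\alpha$ is weakly increasing.

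We check $(\circledast)$. Let $i\notin\Dom(p_\alpha)$, and let $\beta\le\alpha$ be least with $j(z_\beta)=j(z_\alpha)$. Then $z_\beta$ is critical, and $E_\beta\subseteq\Dom(p_\alpha)$. So $i\ge j(z_\alpha)$. It follows that $|\alpha|\le\mu_{j(z_\alpha)}\le\mu_i$, that is, $\alpha<\sigma_i$.

If $z_\alpha$ is critical, then $i\notin E_\alpha$, so $|A_\alpha|\le\mu_i$. If it is not, then $\nu(z_\alpha)<\lambda$, and
\[
|A_\alpha|<\nu(z_\alpha)\le\mu_{j(z_\alpha)}\le\mu_i.
\]
In both cases $|A_\alpha|<\theta_i$. So ISO can play the function $p'_\alpha$ given by \ref{strategy}.
\done{singwin}

\noindent
Thus $\fs'$ is good for $(\cT,\nu)$, and \ref{models} gives \ref{main}(3).
\done{main}

\section{Trees of size $>\lambda$}\label{sec-large}
\noindent
For $\lambda=\lambda^{\aleph_0}$, Havlin and Shelah also treat certain trees that may have more than $\lambda$ nodes. We recall them, and ask which trees of arbitrary size can occur. In this section $\lambda$ is uncountable.

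\begin{definition}
Let $\cF$ be a set of partial functions from $\lambda$ to $\lambda$.
\begin{enumerate}
\item $\cF$ has \emph{finite (countable) character} if a partial function belongs to $\cF$ exactly when all its finite (countable) restrictions do.
\item $\cF$ is \emph{unsolvable} if none of its members has domain $\lambda$.
\item $\cT_\cF$ is the tree of those members of $\cF$ whose domain is an ordinal, ordered by inclusion.
\item For trees, $\cT\le\cT'$ means that there is a strictly increasing map from $\cT$ to $\cT'$.
\end{enumerate}
\end{definition}

\noindent
It is proved in \cite{HS} that if $\lambda=\lambda^{\aleph_0}$ and $\cF$ is unsolvable and of countable character, then there are non-isomorphic $EF_{\cT_\cF,1}$ equivalent models of size $\lambda$. In the other direction there is the following bound, given by the usual tree of attempts to build an isomorphism (compare \cite{HV}).

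\begin{claim}\label{bound}
Suppose that $M_1,M_2$ are non-isomorphic $EF_{\cT,1}$ equivalent models of size $\lambda$. Then $\cT\le\cT_\cF$ for some unsolvable $\cF$ of finite character.
\end{claim}
\Pf Let both models have universe $\lambda$, and list their disjoint union as $\langle a_\beta:\beta<\lambda\rangle$. Put $f\in\cF$ iff we get a partial isomorphism by matching each $a_\beta$, $\beta\in\Dom(f)$, with the element $f(\beta)$ of the other model. Then $\cF$ is unsolvable and has finite character.

Fix a winning strategy for ISO. The tree $\cT$ has no $\lambda$-chain, since otherwise AIS could list both models. Given $t\in\cT$ of level $\alpha$, let AIS climb up to $t$, choosing $a_\beta$ at stage $\beta+1$ for each $\beta<\alpha$, and nothing at the other stages. The replies define $e(t)\in\cF$ with domain $\alpha$, and $e$ is strictly increasing.
\done{bound}

\noindent
The next theorem shows that this bound is exact for many $\lambda$. Besides the cardinals $\lambda=\lambda^{\aleph_0}$, where the existence of a pair of models is due to \cite{HS}, it applies to every strong limit of countable cofinality. Under the singular cardinal hypothesis it applies to every $\lambda\ge2^{\aleph_0}$.

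\begin{theorem}\label{large}
Suppose that $\mu^{\aleph_0}\le\lambda$ for every $\mu<\lambda$, and let $\cT$ be a tree of any size. Then the following are equivalent:
\begin{enumerate}
\item There are non-isomorphic $EF_{\cT,1}$ equivalent models of size $\lambda$.
\item $\cT\le\cT_\cF$ for some unsolvable $\cF$ of finite character.
\item There are $2^\lambda$ pairwise non-isomorphic models of size $\lambda$ which are pairwise $EF^*_\cT$ equivalent, and pairwise $EF_{\cT,\lambda}$ equivalent if $\lambda$ is regular.
\end{enumerate}
\end{theorem}
\Pf By \ref{bound} it remains to prove that (2) implies (3). Let $e:\cT\to\cT_\cF$ be strictly increasing.

If $\cf(\lambda)>\aleph_0$, let $\lambda_n=\lambda$ for all $n<\omega$. Otherwise let $\langle\lambda_n:n<\omega\rangle$ be a strictly increasing sequence of infinite cardinals with limit $\lambda$. In both cases $\lambda_n^{\aleph_0}\le\lambda$, and every countable subset of $\lambda_n$ is bounded in $\lambda$. For $\gamma<\lambda$ let $n(\gamma)$ be the least $n$ with $\gamma<\lambda_n$, and put
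\[
\gamma^{(n)}=(n(\gamma),\min(\gamma,\lambda_n))\in Y_n,\qquad\text{where }Y_n=\omega\times(\lambda_n+1).
\]
Let $Q$ be the set of pairs $(n,a)$, where $a\subseteq\lambda_n$ is countable. For $f\in\cF$ put
\[
p_f(n,a)=\langle f(\beta)^{(n)}:\beta\in a\rangle\quad\text{whenever }a\subseteq\Dom(f).
\]
The system $\fs=(Q,\{p_f:f\in\cF\})$ has size at most $\lambda$.

\begin{claim}\label{largeclaim}
$\fs$ has no parity solution.
\end{claim}
\Pf Suppose that $\langle c_u\rangle$ is one. Fix $n$, and regard $c_{\{(n,a)\}}$ as a set of functions from $a$ to $Y_n$. By \ref{push} and \ref{limit}, these sets are the push-forwards of a unique finite set $C_n$ of functions from $\lambda_n$ to $Y_n$, and $|C_n|$ is odd. The last assertion of \ref{limit} gives:
\begin{itemize}
\item[$(*)$] If $h\in C_n$ and $a\subseteq\lambda_n$ is countable, then there is $f\in\cF$ with $h(\beta)=f(\beta)^{(n)}$ for all $\beta\in a$.
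\end{itemize}
Let $\tau_n$ be the operation which restricts a function from $\lambda_{n+1}$ to $\lambda_n$ and replaces each value $(k,\gamma)$ by $(k,\min(\gamma,\lambda_n))$. By \ref{push} and uniqueness, $(\tau_n)_*(C_{n+1})=C_n$. So we can choose $h_n\in C_n$ with $\tau_n(h_{n+1})=h_n$ for all $n$.

Fix $\beta<\lambda$. The first coordinate $k$ of $h_n(\beta)$ is the same for all $n\ge n(\beta)$. If also $n\ge k$, then by $(*)$ the second coordinate is below $\lambda_k$, so it too does not depend on $n$. Call it $g(\beta)$. Given a finite $a\subseteq\lambda$, apply $(*)$ to $h_n$ for a large $n$. We get $f\in\cF$ with $f\rest a=g\rest a$. By finite character $g\in\cF$, a contradiction.
\done{largeclaim}

For $q=(n,a)$ choose an infinite ordinal $\sigma_q<\lambda$ with $a\subseteq\sigma_q$. Let $\theta_q=\lambda$ if $\lambda$ is regular, and $\theta_q=|\sigma_q|^+$ otherwise. By \ref{delay}, $\fs'$ has no parity solution. Use the constant bound $\lambda$ in the regular case, and the bound of $EF^*_\cT$ in the singular case.

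At stage $\alpha$ let $p_\alpha=p_{e(z_\alpha)}$, and note that $\alpha\subseteq\Dom(e(z_\alpha))$. If $q=(n,a)\notin\Dom(p_\alpha)$, then $a\not\subseteq\alpha$, so $\alpha<\sigma_q$. In the regular case $|A_\alpha|<\lambda=\theta_q$. In the singular case $|A_\alpha|\le|\alpha|+\aleph_0<\theta_q$. So $(\circledast)$ holds, and we finish by \ref{strategy} and \ref{models}. In the regular case $EF^*_\cT$ equivalence follows from $EF_{\cT,\lambda}$ equivalence, since all levels of $\cT$ are below $\lambda$.
\done{large}

\noindent
For countable character, in contrast, some cardinal arithmetic is indispensable. The proof is a form of Kurepa's diagonal argument for trees (see \cite{HV}).

\begin{theorem}\label{fail}
Suppose that $\lambda^{\aleph_0}=2^\lambda$. Then there is an unsolvable $\cF^*$ of countable character such that any two $EF_{\cT_{\cF^*},1}$ equivalent models of size $\lambda$ are isomorphic.
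\end{theorem}
\Pf A family of finite character is determined by its finite members. So we can list the non-empty unsolvable families of finite character as $\langle\cF_x:x\in{}^\omega\lambda\rangle$. For a partial function $g$ put $g^-(\beta)=g(\omega+\beta+1)$ whenever the right side is defined. Let $g\in\cF^*$ iff either $\omega\not\subseteq\Dom(g)$ or $g^-\in\cF_{g\rest\omega}$.

The family $\cF^*$ is unsolvable and closed under restrictions. If $g\notin\cF^*$, this is seen already on the union of $\omega$ with a finite set. So $\cF^*$ has countable character.

Suppose that the conclusion fails. By \ref{bound} there are $x$ and a strictly increasing $e:\cT_{\cF^*}\to\cT_{\cF_x}$. We define $f:\lambda\to\lambda$ by induction, keeping $f\rest\alpha\in\cF_x$. Given $f\rest\alpha$, let $t_\alpha$ be the function on $\omega+\alpha+1$ such that:
\begin{enumerate}
\item $t_\alpha\rest\omega=x$;
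\item $t_\alpha(\omega+\beta+1)=f(\beta)$ for $\beta<\alpha$;
\item $t_\alpha$ is $0$ elsewhere.
\end{enumerate}
Then $t_\alpha^-=f\rest\alpha$, so $t_\alpha\in\cT_{\cF^*}$. The domain of $e(t_\alpha)$ is at least $\omega+\alpha+1$, so we may put $f(\alpha)=e(t_\alpha)(\alpha)$. For $\beta<\alpha$ we have $t_\beta\subseteq t_\alpha$, and hence $f(\beta)=e(t_\alpha)(\beta)$. Therefore $f\rest(\alpha+1)\subseteq e(t_\alpha)$ belongs to $\cF_x$. At limit stages we use finite character. In the end $f\in\cF_x$, a contradiction.
\done{fail}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{fail} applies in ZFC to $\lambda=\beth_\omega$, and it applies to $\lambda=\aleph_1$ if $2^{\aleph_0}=2^{\aleph_1}$. So the hypothesis $\lambda=\lambda^{\aleph_0}$ cannot be dropped from the theorems of \cite{HS} on the trees $\cT_\cF$, and the bound on $|\cT|$ cannot be dropped from \ref{main}. At $\beth_\omega$, by \ref{large} and \ref{fail}, finite character is enough and countable character is not.
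\item We do not know whether the hypothesis of \ref{large} can be removed. The first open case is that of a tree $\cT_\cF$ of size greater than $\aleph_1$, with $\cF$ of finite character and $\lambda=\aleph_1<2^{\aleph_0}$.
\end{enumerate}
\end{remark}

\end{document}
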